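# Korenblum's maximum principle in Fock spaces: sharp radii beyond the Hilbert case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wikström proved that the optimal radius in Korenblum's maximum principle for the Fock space $\mathcal F^2$ is $1$. We determine the optimal radius for $\mathcal F^p$ on an interval of exponents $p_0<p\le2$, where it equals the upper bound $\sqrt{2/p}\,\Gamma(1+p/2)^{1/p}$ of Wee and Le. This formula fails for every $p>2$. The optimal radius for $\mathcal F^\infty$ is $1/2$, which is also the largest radius that works for all $p\ge1$. For $p=2$ we find the sharp norm inequality for every radial weight and every radius.

## 1. Introduction

For $1\le p\le\infty$, let $\mathcal F^p$ be the space of entire functions $f$ with $fe^{-|z|^2/2}\in L^p(\mathbb C)$, equipped with that $L^p$ norm. Write
$$f\prec_R g\quad\text{if}\quad |f(z)|\le|g(z)|\ \text{ for all } |z|>R.$$
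A radius $R$ is *admissible* if $f\prec_R g$ implies $\|f\|\le\|g\|$ for all $f,g$ in the space. The *Korenblum radius* $K_p$ is the supremum of the admissible radii for $\mathcal F^p$. For the weight $e^{-\alpha|z|^2/2}$, all radii are divided by $\sqrt\alpha$.

### Known results

The principle was conjectured for the Bergman space by Korenblum [4], proved by Hayman [1], and extended to $p\ge1$ by Hinkkanen [2]. In Fock spaces it holds for $1\le p<\infty$ (Zhu [11, Theorem 2.43]) and fails for $p<1$ (Hu and Lou [3]). Schuster [6] proved $K_2\ge0.54$, and Wang [7] proved $K_2\ge0.7248$. Using the pair $f\equiv R$, $g=z$, Wee and Le [8] showed that
$$K_p\le W_p:=\sqrt{2/p}\;\Gamma(1+p/2)^{1/p}.$$

The best previous results are due to Wikström [9]:

- $K_2=W_2=1$, with a description of the extremal pairs.
- $K_p\ge\sqrt{2/p}$ when $p$ is an even integer.
- For $p=2$ and a radial weight with moments $m_k$, the radius is $\sqrt{m_1/m_0}$ under a moment condition. The condition covers non-increasing weights, and $|z|^{2\beta}e^{-|z|^2}$ for $-1<\beta\le5.44$.

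The value of $K_p$ was not known for any $p\ne2$; see [8, Question 4.2] and [9, §7.2]. Wikström also showed that his method fails for certain radial weights, and asked whether the formula $\sqrt{m_1/m_0}$ holds for them [9, §7.1].

### New results

**Theorem 1.** There is $p_0<2$ such that, for $p_0<p\le2$, the radius $W_p$ is admissible for $\mathcal F^p$. Thus
$$K_p=\sqrt{2/p}\;\Gamma(1+p/2)^{1/p}.$$
If $p_0<p<2$ and $f\prec_{W_p}g$, then $\|f\|=\|g\|$ exactly when $f=\eta g$ or $(f,g)=(c\eta W_p,\,cz)$, where $|\eta|=1$ and $c\in\mathbb C$.

**Theorem 2.** For every $2<p<\infty$ we have $K_p<W_p$. Moreover,
$$\frac p2K_p^2=1+\frac{p-2}{2e}+O\big((p-2)^2\big)\qquad(p\downarrow2).$$

So $\frac p2K_p^2$ has a corner at $p=2$. Its left derivative is $(1-\gamma)/2$, where $\gamma$ is Euler's constant, and its right derivative is $1/(2e)$.

**Theorem 3.** The radius $1/2$ is admissible for every $1\le p\le\infty$, and $K_\infty=1/2$. For $2\le p<\infty$,
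$$\max\Big(\frac12,\sqrt{\frac2p}\Big)\le K_p\le\frac{\sqrt{p+2}+\sqrt2}{2\sqrt p}.$$
In particular, $K_p\to1/2$ as $p\to\infty$.

**Theorem 4.** Let $\nu$ be a rotation-invariant positive measure on $\mathbb C$ with $0<m_k:=\int|z|^{2k}d\nu<\infty$ for all $k\ge0$, and let $R>0$. The best constant $C$ such that $\int|f|^2d\nu\le C\int|g|^2d\nu$ for all entire $f\prec_Rg$ is
$$C=\sup_{n\ge0}\frac{m_0R^{2n}}{m_n}.$$
In particular, $R$ is admissible if and only if $R^2\le m_1/m_0$.

Theorem 4 answers Wikström's question for all radial weights. For $\mathcal F^2$ it gives, at every radius, the sharp inequality $\|f\|\le R^n\|g\|/\sqrt{n!}$ with $n=\lfloor R^2\rfloor$.

The number $p_0$ comes from a compactness argument and is not explicit. We do not know whether $K_p=W_p$ on all of $[1,2]$, and we do not determine $K_p$ exactly for $2<p<\infty$.

## 2. Preliminaries

**Normalization.** For finite $p$, put $q=p/2$ and rescale the variable so that
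$$\|f\|_p^p=\int|f|^p\,d\mu,\qquad d\mu=\pi^{-1}e^{-|z|^2}dA.$$
We use this normalization until §7. It multiplies radii by $\sqrt q$. Thus $1/2$ becomes $\sqrt q/2$, the radius $\sqrt{2/p}$ becomes $1$, and $W_p$ becomes
$$R_p=\Gamma(1+q)^{1/p}=\|z\|_p .$$
Rotations are isometries, and so are the translations
$$\tau_bf(z)=f(z+b)\,e^{-(2\bar bz+|b|^2)/p}.$$
Hence an admissible radius works for discs with any centre.

**The quotient.** Let $f\prec_Rg$ with $g\not\equiv0$. Then $\omega=f/g$ is meromorphic on $\mathbb C$ and bounded near $\infty$, so it is rational. It satisfies $|\omega|\le1$ on $\{|z|\ge R\}\cup\{\infty\}$. Writing $\omega=P/Q$ in lowest terms, we get
$$f=Ph,\qquad g=Qh,\tag{1}$$
where $h$ is entire, $\deg P\le\deg Q$, and all zeros of $Q$ lie in $|z|<R$.

The basic example is $(R+az)h\prec_R(z+aR)h$ for $0\le a<1$. It follows from
$$|z+aR|^2-|R+az|^2=(1-a^2)(|z|^2-R^2).$$

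Suppose $\omega$ is not a unimodular constant. After multiplying $f$ by a unimodular constant, we have $a:=\omega(\infty)\in[0,1)$. Define entire functions $F,G$ by
$$f=F+aG,\qquad g=G+aF.$$
Then $F/G=(\omega-a)/(1-a\omega)$. As in [9], the Schwarz lemma at infinity gives
$$|zF(z)|\le R\,|G(z)|\qquad(|z|\ge R).\tag{2}$$

We also use the following form of Chebyshev's inequality; compare [9, Proposition 7.1].

**Lemma 5.** Let $V\le0$ on $(0,t_0)$ and $V\ge0$ on $(t_0,\infty)$. Suppose $Ve^{-t}$ is integrable and $\int_0^\infty Ve^{-t}dt\ge0$. Then $\int_0^\infty Vme^{-t}dt\ge0$ for every non-decreasing $m\ge0$. In particular, $\int V(|z|^2)u\,d\mu\ge0$ for every subharmonic $u\ge0$.

*Proof.* We have $V(t)m(t)\ge V(t)m(t_0)$. The circle means of $u$ are non-decreasing. ∎

## 3. Proof of Theorem 4

Let $f=\sum f_kz^k$ and put $T_n(f)=\sum_{k\ge n}|f_k|^2R^{2k}$. We claim that
$$f\prec_Rg\quad\Longrightarrow\quad T_n(f)\le T_n(g)\quad\text{for all }n\ge0.\tag{3}$$
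This is an exterior version of the classical partial-sum inequality for majorized functions (see [5]). Contractive multipliers are used in a related way on the annulus in [10].

We may assume $g\not\equiv0$. Let $\Pi_n$ be the orthogonal projection of $L^2(\{|z|=R\})$ onto the closed span of the $z^k$, $k\ge n$. The Laurent series of $\omega$ on this circle has no positive powers, so $\Pi_nf=\Pi_n(\omega\,\Pi_ng)$. Since $|\omega|\le1$ on the circle, (3) follows.

The sequence $w_k=m_k/R^{2k}$ is log-convex, hence convex. Therefore $\tilde w_k=\max(w_0,w_k)$ is non-decreasing. Also $w_k\le\tilde w_k\le Cw_k$, where $C=\sup_nw_0/w_n$. Since
$$\sum_k\tilde w_k|f_k|^2R^{2k}=\tilde w_0T_0(f)+\sum_{n\ge1}(\tilde w_n-\tilde w_{n-1})T_n(f),$$
inequality (3) gives
$$\int|f|^2d\nu\le\sum_k\tilde w_k|f_k|^2R^{2k}\le\sum_k\tilde w_k|g_k|^2R^{2k}\le C\int|g|^2d\nu .$$
The pairs $f\equiv R^n$, $g=z^n$ show that $C$ is optimal. By convexity, $C=1$ if and only if $w_1\ge w_0$. ∎

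## 4. Pointwise estimates

Let $p\ge1$, let $f,g,F,G,a$ be as in §2, and put
$$\Psi=\frac{|g|^p-|f|^p}{1-a^2}.$$
Since $|g|^2-|f|^2=(1-a^2)(|G|^2-|F|^2)$, wherever $g\ne0$ we have
$$\Psi=q\,(|G|^2-|F|^2)\int_0^1\big(s|g|^2+(1-s)|f|^2\big)^{q-1}ds.\tag{4}$$

Convexity applied to $f=ag+(1-a)(1+a)F$ gives $|f|^p\le a|g|^p+(1-a)(1+a)^p|F|^p$. Hence
$$\Psi\ge-2^{p-1}|F|^p\qquad\text{on }\mathbb C.\tag{5}$$

Now let $|z|>R$, so that $|f|\le|g|$ and $0\le|G|-|F|\le|g|\le|G|+|F|$. If $p\le2$, then (4) gives
$$\Psi\ge q\,(|G|-|F|)(|G|+|F|)^{p-1}.\tag{6}$$
If $p\ge2$, then $\Psi\ge(|G|^2-|F|^2)|g|^{p-2}\ge(|G|-|F|)^p$. In both cases, by (2),
$$\Psi\ge\tfrac12(1-R/|z|)^p|G|^p\qquad(|z|>R).\tag{7}$$

**Proposition 6.** For $1\le p\le2$, the radius $R=\sqrt q/2$ is admissible.

*Proof.* The cases $g\equiv0$ and $f=\eta g$ with $|\eta|=1$ are trivial. Otherwise (2), (5) and (6) give $\Psi\ge2^{p-1}V|F|^p$, where $V=-1$ for $|z|<R$ and $V=q(|z|/R-1)$ for $|z|>R$. Since $\int|z|\,d\mu=\sqrt\pi/2$,
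$$\int V\,d\mu\ge-R^2+q\Big(\frac{\sqrt\pi}{2R}-1\Big)=\sqrt{\pi q}-\frac{5q}4>0.$$
Lemma 5 gives $\int\Psi\,d\mu\ge0$. ∎

## 5. Exponents near 2

We first show that, near $p=2$, only quotients of degree one can violate the principle. We then analyse those quotients. The estimates must be uniform as $a\to1$, which is why we divide by $1-a^2$.

In this section $\varepsilon=|q-1|$, and $c,C,C'$ denote positive absolute constants.

### 5.1. Reduction to one zero

**Lemma 7.** There is $\delta>0$ with the following property. Suppose that $\varepsilon<\delta$, $|R-1|<\delta$, $f\prec_Rg$ and $\|g\|_p\le\|f\|_p<\infty$, and that $f$ is not a unimodular multiple of $g$. Then $g$ has exactly one zero in $|z|<4$, counting multiplicity.

*Proof.* Otherwise there are counterexamples $(f_n,g_n)$ with exponents $p_n\to2$ and radii $r_n\to1$. We may assume $1\le p_n\le3$ and $r_n\le 3/2$. Define $a_n,F_n,G_n,\Psi_n$ as above.

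We have $F_n\not\equiv0$, since otherwise $f_n=a_ng_n$ would have smaller norm than $g_n$. Normalize so that $\int_{|z|<r_n}|F_n|^{p_n}d\mu=1$. Since $\int\Psi_n\,d\mu\le0$, estimates (5) and (7) give
$$\int_{|z|>r_n}(1-r_n/|z|)^{p_n}|G_n|^{p_n}d\mu\le8.$$
By the sub-mean value inequality, the $G_n$ are uniformly bounded on each circle of radius at least $3$. By (2), so are the $F_n$. The maximum principle and Montel's theorem give a subsequence along which $F_n\to F$ and $G_n\to G$ locally uniformly, and $a_n\to a\in[0,1]$.

The limits satisfy $F\not\equiv0$ and $zF\prec_1G$. In particular $g:=\lim g_n=G+aF\not\equiv0$. By (4) and dominated convergence, $\Psi_n\to|G|^2-|F|^2$ wherever $g\neq0$. By (5) and (7), the $\Psi_n$ are uniformly bounded below. Fatou's lemma yields
$$\int(|G|^2-|F|^2)\,d\mu\le0.$$
The integrand is at least $\frac34|G|^2$ for $|z|\ge2$, so $\|G\|_2<\infty$. Applying Theorem 4 to $zF\prec_1G$, and using $\|z^k\|_2^2=k!$, we obtain
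$$\|G\|_2\le\|F\|_2\le\|zF\|_2\le\|G\|_2 .$$

Equality in the middle forces $F$ to be constant. Write $G=\sum b_kz^k$. Then (3) with $n=1$ gives
$$\sum_{k\ge1}|b_k|^2\ge|F|^2=\sum_{k\ge0}k!\,|b_k|^2 .$$
Hence $G=b_1z$ with $|b_1|=|F|\ne0$. So $g$ is linear, and its zero has modulus $a\le1$. By Hurwitz's theorem, $g_n$ has exactly one zero in $|z|<4$ for large $n$, a contradiction. ∎

### 5.2. Removing the common factor

For $0\le a<1$ and $x=a^2$, put
$$D(z)=\frac{|z+aR|^p-|R+az|^p}{1-a^2},\qquad I(q,x,R)=\int D\,d\mu .$$

**Lemma 8.** Let $\varepsilon$ and $|R-1|$ be smaller than a suitable absolute constant, and put $\sigma=\varepsilon a+|R-R_p|$. Let $h$ be entire and zero-free in $|z|\le1$, with $h(0)=1$ and $\|zh\|_p<\infty$. Then
$$\int D\,|h|^pd\mu\ \ge\ I(q,a^2,R)-C\sigma^2+c\int(|h|^q-1)^2d\mu .$$

*Proof.* Put $w=1+|z|^p$, $v=|h|^q-1$ and $E=\int wv^2d\mu<\infty$. Write
$$D=(|z|^p-R_p^p)+B,$$
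so that $\int B\,d\mu=I$.

*Step 1: $\int(|z|^p-R_p^p)|h|^pd\mu\ge cE$.*

Let $m(t)$ be the mean of $|h|^p-1$ over the circle $|z|^2=t$. It is non-negative and non-decreasing. On the closed unit disc there is a holomorphic branch $h^q=1+\sum_{k\ge1}d_kz^k$, so $m(t)=\sum_{k\ge1}|d_k|^2t^k$ for $t\le1$. Hence $m(t)/\min(t,1)$ is non-decreasing on $(0,\infty)$.

For $0<c<1$, the function
$$V(t)=\big(t^q-R_p^p-c(1+t^q)\big)\min(t,1)$$
changes sign once, from negative to positive. At $q=1$, $c=0$ we have $\int_0^\infty Ve^{-t}dt=1-2/e>0$. So this integral is positive for a fixed small $c$ and all small $\varepsilon$. Lemma 5 gives
$$\int_0^\infty(t^q-R_p^p)\,m\,e^{-t}dt\ge c\int_0^\infty(1+t^q)\,m\,e^{-t}dt .$$
The left side equals $\int(|z|^p-R_p^p)|h|^pd\mu$. The function $v$ is subharmonic with $v(0)=0$, so its circle means are non-negative. Since $v^2=|h|^p-1-2v$, the circle means of $v^2$ are at most $m$. Thus the right side is at least $cE$.

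*Step 2: $|B|\le C\sigma w$.*

Put $M=|z|+R$, $\xi=z/M$, $\zeta=R/M$ and
$$N(s,a)=|\xi+a\zeta|^s-|\zeta+a\xi|^s-(1-a^2)(|\xi|^s-\zeta^s).$$
This function vanishes when $s=2$, when $a=0$, and when $a=1$. For $\frac32\le s\le\frac52$ and $0\le a\le1$, the derivative $\partial_s\partial_aN$ is bounded by an absolute constant, because $y^{s-1}|\log y|$ is uniformly bounded on $(0,1]$. Therefore
$$|N(p,a)|\le C\varepsilon\min(a,1-a)\le2C\varepsilon a(1-a^2).$$
The claim follows, since $B=M^pN(p,a)/(1-a^2)+R_p^p-R^p$.

*Step 3.* Since $|h|^p=1+2v+v^2$, the first two steps and the Cauchy–Schwarz inequality give
$$\int D|h|^pd\mu\ge cE+I-C\sigma\sqrt E-C\sigma E .$$
As $\sigma$ is small, this is at least $I+\frac c2E-C'\sigma^2$. ∎

### 5.3. Linear pairs

**Lemma 9.** The function $I$ extends smoothly to $0\le x\le1$ for $(q,R)$ near $(1,1)$. For small $\varepsilon$ the following hold, uniformly in $x\in[0,1]$.

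(a) If $q<1$, then $I(q,x,R_p)\ge c\,\varepsilon x$.

(b) If $q>1$ and $|R-1|\le\varepsilon$, then
$$I(q,x,R)=1-R^2+\varepsilon j(x)+O(\varepsilon^2),$$
where $j$ is decreasing on $[0,1]$ and $j(1)=1/e$.

*Proof.* Translating the variable and expanding $e^{\sqrt x z}$ gives
$$Y(x):=\int|z+\sqrt x|^pd\mu=e^{-x}\sum_{k\ge0}\frac{\Gamma(q+k+1)}{k!^2}x^k .\tag{8}$$
Thus
$$(1-x)I=Y(xR^2)-\int|R+\sqrt x\,z|^pd\mu .$$
The last integral is the heat evolution of $|z|^p$ at time $x/4$, evaluated at $R\ne0$. It is smooth in $(q,x,R)$ up to $x=0$. To see this, split $|z|^p$ by a cut-off. The part supported near the origin contributes a function vanishing to infinite order at $x=0$, and the rest is smooth with polynomially bounded derivatives.

The right side vanishes at $x=1$, so $I$ is smooth for $0\le x\le1$. Directly from the definition,
$$I(1,x,R)=1-R^2,\qquad I(q,0,R_p)=0.\tag{9}$$

Put $j(x)=\partial_qI(1,x,1)$ and $\kappa(x)=(1-x)j(x)$. By the Fourier series of $\log|1+re^{i\theta}|$, the mean of $|z|^2\log|z|^2$ over $z=\sqrt t\,e^{i\theta}+\sqrt x$ is
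$$\Phi(t,x)=(t+x)\log\max(t,x)+2\min(t,x).$$
Hence
$$\kappa(x)=\int_0^\infty\big(\Phi(t,x)-\Phi(1,xt)\big)e^{-t}dt .$$
The derivative $\partial_x\Phi$ equals $\log t+2$ for $x\le t$, and $\log x+1+t/x$ for $x\ge t$. It is continuous, and $\partial_x^2\Phi=(x-t)_+/x^2$. It follows that
$$\kappa'(1)=\int_0^1(1-t)e^{-t}dt+\int_1^\infty(1-t)(1+\log t)e^{-t}dt=\frac1e-\frac2e=-\frac1e,$$
and that
$$\kappa''(x)=\int_0^1(1-s)e^{-xs}ds-\frac{e^{-1/x}}x .$$
For $0\le x<1$, the first term exceeds $1/e$ and the second is less than $1/e$. So $\kappa''>0$ there. Since $\kappa(1)=0$,
$$j(x)=-\int_0^1\kappa'\big(x+s(1-x)\big)\,ds .$$
Therefore $j(1)=1/e$ and $j'<0$ on $[0,1)$. Taylor's formula and (9) now give (b).

By (9), the smooth function $I(q,x,R_p)$ vanishes when $q=1$ and when $x=0$. So it equals $(q-1)\,x\,H(q,x)$ with $H$ continuous. Its $q$-derivative at $q=1$ is $j(x)$ plus a constant, and vanishes at $x=0$. Thus $xH(1,x)=j(x)-j(0)$, and $H(1,x)<0$ on all of $[0,1]$. By compactness, $H\le-c$ for $q$ near $1$. This proves (a). ∎

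### 5.4. Proof of Theorem 1 and of the expansion in Theorem 2

The case $p=2$ is contained in Theorem 4. Let $\varepsilon>0$ be small, and choose
$$R=R_p\quad\text{if }p<2,\qquad R^2=1+\frac\varepsilon e-L\varepsilon^2\quad\text{if }p>2.$$
Here $L$ is a large constant, and $\varepsilon$ is so small that $L\varepsilon\le1/e$.

If $p<2$, then $\sigma=\varepsilon a$, and Lemma 9(a) gives
$$I-C\sigma^2\ge(c-C\varepsilon)\varepsilon a^2 .$$
If $p>2$, then $|R-1|\le\varepsilon$ and $\sigma=O(\varepsilon)$. Lemma 9(b) gives $I-C\sigma^2\ge(L-C')\varepsilon^2$ with $C'$ independent of $L$, and we take $L>C'$.

In both cases Lemma 8 shows that
$$\|(R+az)h\|_p\le\|(z+aR)h\|_p\tag{10}$$
for all $0\le a<1$ and all $h$ that are zero-free in $|z|\le1$ with $\|zh\|_p<\infty$. For $p<2$, equality forces $a=0$ and $h$ constant.

Now suppose that $f\prec_Rg$, that $\|f\|_p\ge\|g\|_p$, and that $f$ is not a unimodular multiple of $g$. Then $\omega$ is not constant. By Lemma 7, $g$ has a single, simple zero $b$ in $|z|<4$. By (1),
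$$\omega(z)=a+\frac{\beta}{z-b},\qquad |b|<R,\quad\beta\ne0 .$$
Multiplying $f$ by a unimodular constant and rotating the variable, we may assume $0\le a<1$ and $\beta>0$. Letting $z\to\infty$ in (2) shows that $\beta=\theta R(1-a^2)$ with $0<\theta\le1$. Hence
$$f=\theta\tilde f+(1-\theta)ag,\qquad\text{where }\ \tilde f=\Big(a+\frac{R(1-a^2)}{z-b}\Big)g .$$

The isometry $\tau_{b+aR}$ maps $(\tilde f,g)$ to a pair $\big((R+az)h,\,(z+aR)h\big)$. Since $|b+aR|<2R<3$, the function $h$ is zero-free in $|z|\le1$. By (10),
$$\|f\|_p\le\theta\|\tilde f\|_p+(1-\theta)a\|g\|_p\le\|g\|_p .$$
So $R$ is admissible.

For $p<2$, equality forces $\theta=1$, $a=0$ and $h$ constant. Then $\omega=R/(z-b)$ is bounded by $1$ on $|z|>R$, so $b=0$. Thus $(f,g)$ is a multiple of $(R_p,z)$, up to the unimodular factors removed above. Conversely, these pairs give equality. Since the pair $(R,z)$ excludes every $R>R_p$, Theorem 1 follows.

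For $p>2$ we have shown that $qK_p^2\ge1+\varepsilon/e-L\varepsilon^2$. If instead $R^2=1+\varepsilon/e+L\varepsilon^2$ with $L$ large, Lemma 9(b) gives $I(q,1,R)<0$. Then $I(q,a^2,R)<0$ for some $a<1$, and the pair $(R+az,\,z+aR)$ shows that $R$ is not admissible. This proves the expansion in Theorem 2. ∎

## 6. Exponents $2\le p<\infty$

### 6.1. Lower bounds

We prove two inequalities involving a single zero. A deformation of the polynomials in (1) then reduces the general case to them.

**Lemma 10.** Let $p\ge2$, and let $R=1$ or $R=\sqrt q/2$.

(a) If $h$ is entire, $\|zh\|_p<\infty$ and $0\le a<1$, then $\|(R+az)h\|_p\le\|(z+aR)h\|_p$.

(b) Let $u=\prod_j|h_j|^{s_j}$ be a finite product with $h_j$ entire, $s_j\ge0$ and $\int|z|^pu\,d\mu<\infty$. Then, for $|b|<R$,
$$\int(|z|^2-R^2)\,|z-b|^{p-2}u\,d\mu\ge0 .$$

*Proof.* First let $R=1$. Part (b) is Lemma 5 with $V=t-1$. For (a), the difference of the integrands is
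$$q(1-a^2)(|z|^2-1)\int_0^1|h|^p\big(s|z+a|^2+(1-s)|1+az|^2\big)^{q-1}ds .$$
Since $q\ge1$, the function under this integral has a subharmonic logarithm. So Lemma 5 applies again.

Now let $R=\sqrt q/2$, and put $y=1-a^2$. After a translation, (a) reads $\|(Ry+az)h\|_p\le\|zh\|_p$. With $t=|z|^2$, the Cauchy–Schwarz inequality gives
$$|Ry+az|^2\le\Big(\frac y2+a^2\Big)\Big(\frac{qy}2+t\Big)=\Big(1-\frac y2\Big)\Big(t+\frac{qy}2\Big).$$
The function $V(t)=t^q-(1-y/2)^q(t+qy/2)^q$ changes sign once, from negative to positive. It satisfies
$$\int_0^\infty Ve^{-t}dt\ge\Gamma(q+1)\big(1-(1-y/2)^qe^{qy/2}\big)\ge0 .$$
Lemma 5, applied to $|h|^p$, proves (a).

For (b), we may assume $u\not\equiv0$. The function $\tilde u(z)=u(z+b)|e^{-\bar bz}|^2$ is subharmonic. Let $\mathbb E$ denote expectation for the probability measure proportional to $|z|^p\tilde u\,d\mu$. Lemma 5 with $V=t^{q-1}(t-q)$ gives
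$$\mathbb E|z|^{-2}\le\frac1q=\frac1{4R^2},\qquad\text{and hence}\qquad\mathbb E|z|^{-1}\le\frac1{2R}.$$
The integral in (b) is a positive multiple of
$$\mathbb E\,\frac{|z+b|^2-R^2}{|z|^2}\ \ge\ 1-\frac{|b|}R-\frac{R^2-|b|^2}{4R^2}=\frac{(R-|b|)(3R-|b|)}{4R^2}\ge0 .\qquad∎$$

**Lemma 11.** Let $P\prec_RQ$ be polynomials, where $Q$ has degree $n\ge1$ and all its zeros lie in $|z|<R$. Then there are finitely many polynomials $S_j$ of degree less than $n$ such that
$$|Q|^2-|P|^2\ge(|z|^2-R^2)\sum_j|S_j|^2\qquad\text{on all of }\mathbb C.$$

*Proof.* By the Fejér–Riesz theorem, there is a polynomial $S$ of degree at most $n$ with $|P|^2+|S|^2=|Q|^2$ on $|z|=R$. The row vector $(P/Q,\,S/Q)$ is holomorphic on $\{|z|\ge R\}\cup\{\infty\}$ and has norm at most $1$ there. Its Pick kernel is therefore positive semidefinite. Equivalently,
$$\mathcal K(z,w)=\frac{Q(z)\overline{Q(w)}-P(z)\overline{P(w)}-S(z)\overline{S(w)}}{z\bar w-R^2}$$
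is a positive semidefinite kernel on $\{|z|>R\}$.

The numerator vanishes for $z=w$ on the circle, hence on the whole curve $z\bar w=R^2$. So $\mathcal K$ is a polynomial of degree less than $n$ in each of $z$ and $\bar w$. Evaluating at $n$ distinct exterior points shows that its coefficient matrix is positive semidefinite. Thus $\mathcal K(z,z)=\sum_j|S_j(z)|^2$ on $\mathbb C$. Dropping the term $|S|^2$ gives the claim. ∎

**Proposition 12.** For $2\le p<\infty$, the radii $R=1$ and $R=\sqrt q/2$ are admissible.

*Proof.* Let $f=Ph$ and $g=Qh$ as in (1), and put $n=\deg Q$. The case $n=0$ is trivial. Note that $h$ times any polynomial of degree at most $n$ has finite norm.

Replace $P$ by $(1-\delta)P+\zeta Q$ for a generic $\zeta$ with $|\zeta|<\delta$, and let $\delta\to0$ at the end. We may thus assume that $\deg P=n$ and that $0<|P|<|Q|$ on $|z|=R$.

A zero of $P$ in $|z|>R$ corresponds, up to a rotation and a constant, to a factor $R+az$ with $0<a<1$. Replacing this factor by $z+aR$ preserves $|P|$ on the circle. By Lemma 10(a), it does not decrease $\|Ph\|_p$. So we may also assume that all zeros of $P$ lie in $|z|<R$.

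For $0\le s\le1$, the Fejér–Riesz theorem gives a polynomial $Q_s$ of degree $n$, with positive leading coefficient and all zeros in $|z|<R$, such that
$$|Q_s|^2=(1-s)|P|^2+s|Q|^2\qquad\text{on }|z|=R.$$
In the exterior disc, $\log(Q_s/z^n)$ is the Schwarz integral of its real part on the circle. Hence $Q_s$ is unique and depends smoothly on $s$. In particular, $Q_0$ and $Q_1$ are unimodular multiples of $P$ and $Q$.

Write $\dot Q_s=\partial_sQ_s$. On the circle,
$$2\operatorname{Re}\frac{\dot Q_s}{Q_s}=\frac{|Q|^2-|P|^2}{|Q_s|^2}>0 .$$
So $\operatorname{Re}(\dot Q_s/Q_s)>0$ on $\{|z|\ge R\}\cup\{\infty\}$. Lemma 11 therefore applies to the pair $\frac12(Q_s-\dot Q_s)\prec_R\frac12(Q_s+\dot Q_s)$, and gives
$$\operatorname{Re}(\dot Q_s\overline{Q_s})\ge(|z|^2-R^2)\sum_j|S_j|^2\qquad\text{on }\mathbb C.$$
Consequently,
$$\frac d{ds}\|Q_sh\|_p^p=p\int\operatorname{Re}(\dot Q_s\overline{Q_s})\,|Q_s|^{p-2}|h|^pd\mu\ \ge\ p\sum_j\int(|z|^2-R^2)|S_j|^2|Q_s|^{p-2}|h|^pd\mu .$$
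Each term is non-negative by Lemma 10(b), with $b$ a zero of $Q_s$ and $u=|S_j|^2\,|Q_s/(z-b)|^{p-2}|h|^p$. The integrability hypothesis holds because $|z|^pu=O(|z|^{np}|h|^p)$ at infinity. Hence $\|Ph\|_p\le\|Qh\|_p$. ∎

Propositions 6 and 12 give all the lower bounds in Theorem 3 for finite $p$.

### 6.2. The Wee–Le bound is not sharp for $p>2$

Let $q>1$ and $R=R_p$. For small $a>0$, put $b=a(1/R-R)$ and
$$f=(R+az)e^{2bz/p},\qquad g=(z+aR)e^{2bz/p}.$$
Then $f\prec_Rg$. Completing the square and using (8) and Taylor's formula, we get
$$e^{-b^2}\|g\|_p^p=Y(a^2/R^2)=R^p\Big(1+\frac{qa^2}{R^2}\Big)+o(a^2),$$
$$e^{-b^2}\|f\|_p^p=\int|R+ab+az|^pd\mu=R^p\Big(1+\frac{2qab}R+\frac{q^2a^2}{R^2}\Big)+o(a^2).$$
Therefore
$$e^{-b^2}\big(\|f\|_p^p-\|g\|_p^p\big)=qR^p\Big(\frac{1+q}{R^2}-2\Big)a^2+o(a^2).$$

The coefficient of $a^2$ is positive exactly when
$$\chi(q):=q\log\frac{1+q}2-\log\Gamma(1+q)>0 .$$
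We have $\chi(0)=\chi(1)=0$. Comparison with an integral gives
$$\chi''(q)=\frac1{1+q}+\frac1{(1+q)^2}-\sum_{k\ge1}\frac1{(q+k)^2}>0\qquad(q\ge0).$$
So $\chi(q)>0$ for $q>1$, and $\|f\|_p>\|g\|_p$ for small $a$. With $a$ and $b$ fixed, this strict inequality persists when $R$ is decreased slightly. Hence $K_p<W_p$, which completes the proof of Theorem 2. ∎

### 6.3. The upper bound in Theorem 3

Let $R$ be admissible and $0<a<1$. The functions $g=z+1$ and $f=R(1-a^2)+a(z+1)$ satisfy $|f|\le|g|$ outside a disc of radius $R$. Hence
$$a^p\,Y\big((1+R(1/a-a))^2\big)\le Y(1).$$
Equality holds at $a=1$. Differentiating there gives $2R\,\ell(1)\le q$, where $\ell=Y'/Y$.

By (8), $xY''+(1+x)Y'=qY$. This says $(xe^xY')'=qe^xY$, so $\ell\ge0$. It also gives
$$x\ell'=q-(1+x)\ell-x\ell^2.\tag{11}$$
Differentiating (11), we find
$$(x^2e^xY^2\ell')'=-xe^xY^2(\ell+\ell^2)\le0,$$
so $\ell'\le0$. Now (11) at $x=1$ gives $\ell(1)\ge\sqrt{q+1}-1$. Thus $R\le(\sqrt{q+1}+1)/2$. Dividing by $\sqrt q$ gives the stated bound. ∎

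## 7. The case $p=\infty$

We return to the normalization of §1, so that $\|f\|_\infty=\sup|f|e^{-|z|^2/2}$.

Let $f,g\in\mathcal F^\infty$ with $f\prec_{1/2}g$ and $g\not\equiv0$, and fix $0<\lambda<1$. Since $\omega$ is continuous near $|z|=1/2$, we have $\lambda f\prec_rg$ for some $r<1/2$. For $2r<s<1$, it follows that $\lambda f(s\,\cdot)\prec_{1/2}g(s\,\cdot)$, and both functions lie in every $\mathcal F^p$. Apply the result for finite $p$ and let $p\to\infty$. For every $z$, this gives
$$\lambda|f(sz)|e^{-|z|^2/2}\le\|g(s\,\cdot)\|_\infty\le\|g\|_\infty .$$
Letting $s\to1$ and then $\lambda\to1$ shows that $1/2$ is admissible.

Now let $R>1/2$, and choose $0<a<1$ with $R(1+a)>1$. The functions $g=z$ and $f=R(1-a^2)+az$ satisfy $|f|\le|g|$ outside a disc of radius $R$. The isometries $f\mapsto f(z+b)e^{-\bar bz-|b|^2/2}$ allow us to move its centre to the origin. But $f(1)>1$, so
$$\|f\|_\infty>e^{-1/2}=\|g\|_\infty .$$
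Hence $K_\infty=1/2$, and the proof of Theorem 3 is complete. ∎
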